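\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{conj}{Conjecture}
\newtheorem{remark}{Remark}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tur\'an numbers for long linear paths in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Tur\'an number of the $k$-uniform linear path with $\ell$ edges exactly, for \emph{every} number $n$ of vertices, provided that $k$ exceeds an absolute constant and $\ell$ is large in terms of $k$. In contrast to graph paths and to hypergraph matchings, cliques and covers are not the only extremal structures: the answer is the largest of $k$ explicit families, in the manner of the complete intersection theorem. For every $k\ge3$ we prove the same formula when $\ell$ is large and $k\ell\le n=O(\ell)$. The main step is a sharp tail inequality for a sum of independent nonnegative random variables whose two largest terms are halved.
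\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ is a family of $k$-element subsets (edges) of a finite vertex set, and $|H|$ is its number of edges. The \emph{linear path} $P^k_\ell$ has edges $e_1,\dots,e_\ell$, where consecutive edges share exactly one vertex, called a \emph{link}, and all other pairs are disjoint. It has $(k-1)\ell+1$ vertices. The \emph{Tur\'an number} $ex_k(n;P^k_\ell)$ is the largest size of an $n$-vertex $k$-graph with no copy of $P_\ell^k$. For $n\le(k-1)\ell$ it equals $\binom nk$. For larger $n$ the following $n$-vertex $k$-graphs compete.
\begin{itemize}
\item $H_1$ consists of all $k$-sets meeting a fixed set of $\lfloor(\ell-1)/2\rfloor$ vertices and, if $\ell$ is even, all $k$-sets containing a fixed pair outside that set.
\item $H_i$, for $2\le i\le k-1$, consists of all $k$-sets with at least $i$ vertices in a fixed set of size $(i-1)\ell$.
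\item $H_k$, defined only for $n\le2(k-1)\ell$, is the disjoint union of two complete $k$-graphs, on $(k-1)\ell$ and on $n-(k-1)\ell$ vertices.
\end{itemize}
None of them contains $P^k_\ell$. For instance, a copy in $H_i$, $2\le i\le k-1$, would use at least $i\ell-(\ell-1)$ vertices of the fixed set.

For graphs the problem was solved for all $n$ by Erd\H os and Gallai \cite{eg} and Faudree and Schelp \cite{fs}. When $n$ is large in terms of $k$ and $\ell$, the $k$-graph $H_1$ is extremal. This is due to F\"uredi, Jiang and Seiver \cite{fjs} for $k\ge4$, and to Kostochka, Mubayi and Verstra\"ete \cite{kmv} for $k=3$, $\ell\ge4$. Jackowska, Polcyn and Ruci\'nski \cite{jpr} settled the case $k=\ell=3$ for all $n$. Keevash, Lifshitz, Long and Minzer \cite{kllm} proved that there is an absolute constant $C_0$ such that
\begin{equation}\label{KLLM}
ex_k(n;P_\ell^k)=|H_1|\qquad\text{whenever } k\ge C_0\text{ and } n\ge C_0k\ell .
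\end{equation}
This leaves the range in which the path occupies a sizeable part of the vertex set, where the extremal structure has to change. Our main result describes that range.

\begin{theorem}\label{main}
There is an absolute constant $k_0$ with the following property. Let $k\ge3$ and $C>0$, let $\ell\ge\ell_0(k,C)$, and let $(k-1)\ell<n\le C\ell$. If $k\ge k_0$ or $n\ge k\ell$, then
$$ex_k(n;P^k_\ell)=\max_i|H_i|,$$
and every extremal $k$-graph is isomorphic to one of the $H_i$.
\end{theorem}

Together with (\ref{KLLM}), this solves the problem for long paths in large uniformity.

\begin{cor}
If $k\ge\max\{k_0,C_0\}$ and $\ell\ge\ell_0(k)$, then $ex_k(n;P^k_\ell)=\max_i|H_i|$ for every $n>(k-1)\ell$.
\end{cor}

The intermediate families are needed. For $k=15$ and $n=15\ell$, the edge densities of $H_1$, $H_{11}$ and $H_{15}$ tend to $0.398\ldots$, $0.404\ldots$ and $0.355\ldots$. For $n=k\ell$ and large $k$, those of $H_1$, $H_{\lfloor k/2\rfloor}$ and $H_k$ are close to $1-e^{-1/2}$, $1/2$ and $e^{-1}$. So the answer resembles the theorem of Ahlswede and Khachatrian \cite{ak}. For large matchings, by contrast, Chi, Sun and Wang \cite{csw} have shown that a clique or a cover is always extremal.

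Theorem \ref{main} rests on a probabilistic inequality. For $x\in\mathbb R^k$ with largest coordinates $x_{(1)}\ge x_{(2)}$, let
$$F(x)=x_1+\dots+x_k-\tfrac12\bigl(x_{(1)}+x_{(2)}\bigr).$$
For $t>k-1$ put $p_1=1/(2t)$ and $p_i=(i-1)/t$ for $2\le i\le k$, and let
$$g_i(t)=\PP\bigl(\Bin(k,p_i)\ge i\bigr),\qquad g(t)=\max_{1\le i\le k}g_i(t).$$
Let $\mu_i$ be the law that takes the value $1/p_i$ with probability $p_i$ and is $0$ otherwise. A sample $X$ of size $k$ from $\mu_i$ satisfies $F(X)\ge t$ with probability $g_i(t)$.

\begin{theorem}\label{tail}
Let $k\ge3$ and $t>k-1$, and assume that $k\ge k_0$ or $t\ge k$. If $X_1,\dots,X_k$ are independent, identically distributed and nonnegative, with mean at most $1$, then
$$\PP\bigl(F(X)\ge t\bigr)\le g(t).$$
If $g(t)>g_k(t)$, then the only laws on $[0,2t]$ giving equality are the $\mu_i$ with $g_i(t)=g(t)$.
\end{theorem}

\begin{remark}[{\bf Sources of the method}]\rm
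The passage from fractional covers to tail inequalities comes from Alon et al.\ \cite{afh}. The closest earlier work is \cite{csw}, which carries out this plan for matchings. We borrow from it the devices of adding mass at zero and of bounding the support of an optimal cover. Our use of regularity follows the connected matching method, as in \cite{gss}. For $t\ge k$ we use the theorem of Vlassis and Thomas \cite{vt}, which was applied to ordinary sums in \cite{fu,nw}. For $t<k$ we use a leave-one-out certificate. Such certificates were studied by Zhu and Duchi \cite{zd}; our contribution there is the construction in Section \ref{window}.
\end{remark}

\section{Preliminaries}

Throughout, $\delta=t-k+1$. The function $F$ is continuous, symmetric, increasing and positively homogeneous. With $y_j=x_j-1$, the condition $F(x)\ge t$ reads $F(y)\ge\delta$. One coordinate $x_j\ge2t$ already gives $F(x)\ge t$, so we may truncate all random variables at $2t$.

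Let $E_0,\dots,E_k,E,E',E''$ be independent exponential variables of mean 1, and set
$$G(x)=\PP\Bigl(\sum_{j=1}^k(x_j-1)E_j\le E_0\Bigr).$$

\begin{fact}[\cite{vt}]\label{VT}
If $X_1,\dots,X_k$ are independent and nonnegative with $\EE X_j\le1$, then $\PP(G(X)\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.
\end{fact}

The first two parts of the next fact are from \cite{gm} and \cite{as}. The third is the usual consequence of Stirling's formula.

\begin{fact}\label{bin}
Let $B\sim\Bin(r,p)$ and let $0<j<r$ be an integer.
\begin{enumerate}
\item[(i)] If $rp>1$, then $\PP(B\ge rp)>1/4$.
\item[(ii)] If $rp=j$, then $\PP(B>j)\le\PP(\mathrm{Poisson}(j)>j)<1/2$.
\item[(iii)] $\PP(B=j)^2\le r/(2\pi j(r-j))$, and if $rp=j$, then $\PP(B=j)^2\ge r/(8j(r-j))$.
\end{enumerate}
\end{fact}

\begin{fact}\label{lc}
If $\phi$ is log-concave on $[0,\infty)$, $\phi(0)=1$ and $I=\int\phi<\infty$, then $\int v\phi\le I^2$ and $\int v^2\phi\le2I\int v\phi$.
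\end{fact}
Indeed, $\phi(v+u)\le\phi(v)\phi(u)$ gives $\int_v^\infty\phi\le I\phi(v)$. Now integrate against $1$ and $2v$.

Finally, consider two independent uniformly random injections. An \emph{elementary} event prescribes the images of some points. Two such events are \emph{adjacent} if they involve a common point or a common image. The local lemma for injections gives the following.

\begin{fact}[\cite{ls,hs}]\label{LLL}
Suppose that for each member of a family of elementary events, the probabilities of the members adjacent to it (itself included) sum to at most $1/4$. Then with positive probability no member occurs.
\end{fact}

\section{The lemmas}

\subsection{The range $t\ge k$}

\begin{lemma}\label{gaffke}
If $t\ge k$, $x\in[0,\infty)^k$ and $F(x)\ge t$, then $G(x)\le g(t)$.
\end{lemma}

\begin{proof}
By scaling and continuity we may assume that $\delta>1$. As $G$ is decreasing, we may take $x$ to be a maximizer, with $F(x)=t$. Put $y_j=x_j-1$, where $y_1\ge\dots\ge y_k$. Let $y_0=-1$ and $W=\sum_{j=0}^ky_jE_j$, so that $G=\PP(W\le0)$.

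If $y_2=-1$, then $G=g_1(t)$. If $y_2=\dots=y_k=0$, then $G=1/(1+2\delta)\le k/(k+2t)\le g_1(t)$. In all other cases at least three of $y_0,\dots,y_k$ are nonzero. Then $W$ has a $C^1$ density and $G$ is $C^2$ near $y$.

\smallskip\noindent{\bf Identities.} Let $\varphi(w)>0$ be the density of $W+wE$ at $0$. Write $\varphi[w,w']$ for the divided difference, which is $\varphi'(w)$ when $w=w'$. If $Z+wE$ has density $f$, then $Z$ has density $f+wf'$, and $\partial f/\partial w$ is minus the derivative of the density of $Z+wE+wE'$. These two rules give
$$\partial G/\partial y_j=-\varphi(y_j),\qquad \partial\varphi(w)/\partial y_j=\varphi[y_j,w].$$
For $w\ne0$ they also give $\varphi=f+2wf'+w^2f''$, $\varphi'=-f'-wf''$ and $\varphi''=2f''$, where now $f$ is the log-concave density of $W+w(E+E'+E'')$, evaluated at $0$. Hence $2\varphi'^2-\varphi\varphi''=2(f'^2-ff'')\ge0$, and so $\nu=1/\varphi$ is convex. As functions of $(y_0,\dots,y_k,w)$, the quantities $G$ and $\varphi(w)$ are homogeneous of degrees $0$ and $-1$. Therefore
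\begin{equation}\label{euler}
\sum_{j=0}^ky_j\varphi(y_j)=0,\qquad \varphi(w)+w\varphi'(w)+\sum_{j=0}^ky_j\varphi[y_j,w]=0.
\end{equation}

\noindent{\bf Optimality conditions.} The set $\{F\ge\delta\}$ is cut out by $\binom k2$ linear inequalities, so the Lagrange conditions apply. Divide $\varphi$ by the multiplier. Call $y_j$ \emph{intermediate} if $-1<y_j<y_2$, and let $m$ be the multiplicity of the value $y_2$. Then $\varphi=1$ at intermediate values. If $y_1=y_2$, then $\varphi(y_2)=1-1/m$. If $y_1>y_2$, then $\varphi(y_1)=1/2$ and $\varphi(y_2)=1-1/(2m)$.

Let $z\ge1$ be the number of $j\ge0$ with $y_j=-1$. The first identity in (\ref{euler}) gives
$$\theta:=\varphi(-1)=(\delta+z-1)/z>1.$$
By convexity, $\nu'(y_j)>0$ whenever $y_j>-1$, and all intermediate coordinates are equal.

Take two disjoint groups of $m_p$ and $m_q$ coordinates, with values $-1<p\le q$. Each group is to be one intermediate coordinate, or all coordinates equal to $y_1$, or all equal to $y_2$. Moving them at speeds $\nu(p)/m_p$ and $-\nu(q)/m_q$ keeps $F$ constant. The second derivative of $G$ in this direction is nonpositive, that is,
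\begin{equation}\label{second}
(1+1/m_p)\nu'(p)+(1+1/m_q)\nu'(q)\le2\nu[p,q].
\end{equation}
Since $\nu[p,q]\le\nu'(q)$, this fails if $m_q=1$. So $y_1=y_2=:b$, and there is at most one intermediate coordinate. If there is none, then $G=g_m(t)$, by the usual identity between beta and binomial tails.

\smallskip\noindent{\bf One intermediate coordinate $c$.} Put $u=m-1$ and $\rho=(c+1)/(b+1)<1$. Then $z\theta=ub+c$. The second identity in (\ref{euler}), at $w=b$, $w=c$ and $w=0$, gives
\begin{gather*}
\Bigl(1+\frac1m\Bigr)\nu'(b)=\frac1{u^2b}\Bigl(u-\frac c{b-c}+\frac{z(m\theta-u)}{b+1}\Bigr),\qquad
\frac{z(\theta-1)}{c+1}=c\Bigl(2\nu'(c)+\frac1{b-c}\Bigr),\\
k\varphi(0)=k+z(\theta-1)=(u+\rho)(b+1).
\end{gather*}
Using $z(m\theta-u)\ge ub+c$ and $c/b\le\rho$ in the first equation, we get
$$(b-c)(1+1/m)\nu'(b)\ge(2u-2u\rho-\rho^2)/u^2 .$$
The second equation shows that $c>0$. Hence
$$\nu'(c)\ge\nu[0,c]=\frac{z(\theta-1)}{ck\varphi(0)}=\frac{\rho}{u+\rho}\Bigl(2\nu'(c)+\frac1{b-c}\Bigr),$$
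which gives $(b-c)\nu'(c)\ge\rho/(u-\rho)>\rho/u+\rho^2/u^2$. Altogether
$$2\nu'(c)+(1+1/m)\nu'(b)>\frac2{u(b-c)}=2\nu[c,b],$$
contradicting (\ref{second}).
\end{proof}

\subsection{The range $k-1<t<k$}\label{window}

In this subsection $1/4\le\delta\le1$. For a vector $z$ let $\Lambda_z(v)=\prod_j(1-vz_j)$. Let $R_r$ be the largest of the odds $g_i/(1-g_i)$, $2\le i\le r$, computed for uniformity $r$ and $t=r-1+\delta$.

\begin{lemma}\label{poly}
The maximum of
$$\int_0^{1/\max z}\Lambda_z\Bigm/\int_{-1}^0\Lambda_z$$
over all $z\in[-1,\infty)^{r-1}$ with $\sum z_j\ge\delta$ equals $R_r$.
\end{lemma}

\begin{proof}
The ratio decreases in each coordinate, so it has a maximizer $z$ with $\sum z_j=\delta$. Let $\rho$ be the maximum and $a=\max z$. Suppose that some coordinate $c$ lies in $(-1,a)$. Replace the pair $(a,c)$ by $(a+\eps,c-\eps)$, obtaining $z'$, and put
$$\Phi(\eps)=\int_0^{1/a}\Lambda_{z'}-\rho\int_{-1}^0\Lambda_{z'}.$$
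Only the product of the pair changes, so $\Phi(\eps)=D(\eps(c-a)-\eps^2)$ for a constant $D$. For small $|\eps|$, changing the limit $1/a$ to $1/\max z'$ cannot decrease the first integral. It increases it strictly if $\eps>0$, since $\Lambda_{z'}<0$ between the two limits. Thus $\Phi\le0$ near $0$, which forces $D=0$, while $\Phi(\eps)<0$ for small $\eps>0$. This is a contradiction.

So $z$ has $m$ coordinates equal to $a$ and the rest equal to $-1$, and $1/(1+a)=m/t$. The substitution $x=(1-av)/(1+a)$ turns $\Lambda_z$ into a multiple of $x^m(1-x)^{r-1-m}$. Hence the ratio is $g_{m+1}/(1-g_{m+1})$. Every $m\in\{1,\dots,r-1\}$ is possible.
\end{proof}

Appending a zero to $z$ shows that $R_r$ is nondecreasing in $r$. Let $R_\infty$ be its limit. Fact \ref{bin}(i), applied to $k-\Bin(k,p_i)$, and the bound $g_1\le k/(2t)$ give
\begin{equation}\label{34}
g_i(t)\le3/4\qquad(1\le i<k).
\end{equation}
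Also $g_k(t)\le e^{-\delta}$, and $|g_i'(t)|\le k/t\le3/2$ for all $i$. So $R_r\to R_\infty<\infty$ uniformly in $\delta$. Put $R=g(t)/(1-g(t))$. Considering $i=\lfloor k/2\rfloor$ and $i=k$, we conclude that, as $k\to\infty$, uniformly in $\delta$,
\begin{equation}\label{R}
R_k\le R,\qquad R_\infty\le(1+o(1))R,\qquad R\ge\max\Bigl\{1,\frac1{e^\delta-1}\Bigr\}-o(1).
\end{equation}

Let $A=\{y\in[-1,\infty)^k:F(y)\ge\delta\}$. For $y\in A$ with $y_1\ge\dots\ge y_k$, put $b=y_1>0$, $a=y_2/b$ and $d=1-a$, and define
$$\lambda(v)=\prod_{j\ge3}\Bigl(1-\frac{vy_j}b\Bigr),\quad \Lambda(v)=(1-av)\lambda(v),\quad Q=R\int_{-b}^0\Lambda,\quad M=R\int_{-b}^0|v|\lambda .$$
Call $y$ \emph{plain} if $\int_0^1\Lambda\le Q$. When $a>0$, let
$$I=\int_0^{1/a}\lambda,\qquad J=\int_0^{1/a}e^{-dv}\Lambda\le I .$$
With $\bar a=a+d/2$, the condition $y\in A$ reads $\sum_{j\ge3}y_j+b\bar a\ge\delta$. In particular, for $a>0$ the function $\lambda$ is log-concave on $[-b,1/a]$ and satisfies $\lambda(v)\le e^v$ on $[0,1/a]$.

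\begin{lemma}\label{Z}
There are absolute constants $k_0$ and $\eta_0\in(0,1/8]$ such that the following holds for $k\ge k_0$. If $y\in A$ is not plain, then $a>0$ and, with $\eta=\eta_0d$,
\begin{align}
(1-\eta)J&\le Q,\label{II}\\
(1-\eta)J+\eta I&\le Q+dM.\label{I}
\end{align}
\end{lemma}

\begin{proof}
{\bf Step 1: for large $k$, we have $a>0$ and $I\le C_1$, an absolute constant.} Otherwise there is a sequence of non-plain vectors with $k\to\infty$ and with $a\le0$ or $I\to\infty$. Put $\gamma=-\sum_{j\ge2}y_j/b$ and $\sigma^2=\sum_{j\ge2}(y_j/b)^2$. As $\gamma\le(1-a)/2-\delta/b$ and $a\ge-\gamma/(k-1)$, we have $\gamma\le1/2-\delta/b+o(1)$.

Fix $V>0$. We claim that $(\log\Lambda)'(V)\ge-o(1)$. If $a\le0$, this is clear. If $I\to\infty$, then $a\to0$ because $\lambda(v)\le e^v$, and $(\log\lambda)'(V)\le-\kappa<0$ would give $I\le e^V(V+1/\kappa)$. This proves the claim. On the other hand, since $y_j\ge-1$,
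$$(\log\Lambda)'(V)=\gamma-\sum_{j\ge2}\frac{V(y_j/b)^2}{1-Vy_j/b}\le\gamma-\frac{\sigma^2}{1/V+1/b}.$$
So, along a subsequence, $\gamma\to\gamma_0\ge0$, $1/b\to\zeta\ge0$ and $\delta\to\delta_0$, where $\gamma_0+\delta_0\zeta\le1/2$. As $V$ is arbitrary, $\limsup\sigma^2\le\gamma_0\zeta$.

For $0\le x<1$ and $y\ge-1$ we have $\log(1+xy)\ge xy+y^2(x+\log(1-x))$. Hence $\liminf\Lambda(-u)\ge(1-\zeta u)^{\gamma_0/\zeta}$ for $0\le u<1/\zeta$, where the right side means $e^{-\gamma_0u}$ if $\zeta=0$. By Fatou's lemma, $\liminf\int_{-b}^0\Lambda\ge1/(\gamma_0+\zeta)$. Also $\Lambda(v)\le e^{\gamma v}$ on $[0,1]$, so $\limsup\int_0^1\Lambda\le1/(1-\gamma_0/2)$. As the vectors are not plain,
$$\limsup R\le\frac{\gamma_0+\zeta}{1-\gamma_0/2}\le\max\Bigl\{\frac23,\frac1{2\delta_0}\Bigr\}.$$
This contradicts (\ref{R}), because $e^{\delta_0}-1<2\delta_0$ for $\delta_0\le1/2$.

\smallskip\noindent{\bf Step 2: a mixture of instances of Lemma \ref{poly}.} Let $\tau\ge0$. Append to $y_3,\dots,y_k$ a further $r$ coordinates $b\bar a/r$ and $r$ pairs $\pm b\sqrt{\tau/r}$. Apply Lemma \ref{poly} and let $r\to\infty$. This gives
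$$\int_0^{1/a}e^{-\bar av-\tau v^2}\lambda\le R_\infty\int_{-b}^0e^{\bar a|v|-\tau v^2}\lambda .$$
For $0\le\beta\le\bar a$, the function $(1+\beta|v|)e^{-\bar a|v|}$ is a mixture of the functions $e^{-\tau v^2}$. This follows from Bernstein's theorem, since $e^{-c\sqrt s}$ and $(1+\beta\sqrt s)e^{-\beta\sqrt s}$ are completely monotone in $s$. Thus, by (\ref{R}),
\begin{equation}\label{mix}
\int_0^{1/a}(1+\beta v)e^{-2\bar av}\lambda\le(1+o(1))\bigl(Q+(\beta-a)M\bigr).
\end{equation}
For $\beta\ge a$ and $0\le v\le1/a$, the inequality $\log\frac{1+x}{1-x}\ge2x+\frac23x^3$ gives
$$(1+\beta v)e^{-2\bar av}-(1-av)e^{-dv}\ge\Bigl(\tfrac23a^3v^3(1-av)+(\beta-a)ve^{-2av}\Bigr)e^{-dv}.$$
Suppose that $I\ge I_0$, where $0<I_0\le1/8$, and put $\xi=I_0/3$. Then $\lambda\ge1/e$ on $[0,\xi]$, since otherwise log-concavity gives $I\le\xi e^\xi+\xi/e<I_0$. Using (\ref{mix}) with $\beta=a$ and with $\beta=\bar a$, we find $c(I_0)>0$ such that
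\begin{equation}\label{gain}
J+c(I_0)a^3\le(1+o(1))Q,\qquad J+c(I_0)\le(1+o(1))(Q+dM).
\end{equation}
Set $\eta_0=\min\{1/8,\,c(1/8)/(2C_1)\}$ and let $k$ be large.

\smallskip\noindent{\bf Step 3: proof of (\ref{I}).} If $I\ge1/8$, use the second part of (\ref{gain}) and $J\le I\le C_1$. Now let $I\le1/8$. The left side of (\ref{I}) is $\int_0^{1/a}\theta\lambda$, where
\begin{equation}\label{theta}
\theta(v)=\eta+(1-\eta)(1-av)e^{-dv}.
\end{equation}
On $[0,1/a]$ we have $1-v\le(1-av)e^{-dv}\le1-v+dv^2$. Hence $\theta(v)\le1-\bar av+d(v^2-v/4)$. By Fact \ref{lc}, $\int_0^{1/a}(v^2-v/4)\lambda\le0$. Lemma \ref{poly} for the vector $(b\bar a,y_3,\dots,y_k)$ now yields
\begin{equation}\label{small}
J\le(1-\eta)J+\eta I\le\int_0^{1/\bar a}(1-\bar av)\lambda\le Q+dM/2 .
\end{equation}

\noindent{\bf Step 4: proof of (\ref{II}).} First let $I\ge\eta_0$. If $a\ge1/2$, the first part of (\ref{gain}) gives $J\le Q$. If $a<1/2$, it gives $(1-\eta)J\le(1-\eta_0/2)(1+o(1))Q\le Q$.

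Now let $I<\eta_0$. We may assume that $Q<J$, so that $Q<\eta_0$. Fact \ref{lc}, applied to $\lambda(-v)$ on $[0,b]$, gives $M\le Q^2/R\le2\eta_0Q$. Then $J\le(1+\eta)Q$ by (\ref{small}).
\end{proof}

\begin{lemma}\label{loo}
Let $k\ge k_0$ and $1/4\le\delta\le1$. If $X_1,\dots,X_k$ are independent and nonnegative with $\EE X_j\le1$, then $\PP(F(X)\ge t)\le g(t)$.
\end{lemma}

\begin{proof}
Write $y^j$ for $y$ with its $j$th coordinate deleted. We construct a symmetric, locally bounded Borel function $\psi\ge0$ on $[-1,\infty)^{k-1}$ such that
\begin{equation}\label{cert}
\sum_{j=1}^ky_j\psi(y^j)\ge\begin{cases}1,&y\in A,\\-R,&y\notin A.\end{cases}
\end{equation}
This suffices. For $Y_j=X_j-1$ the left side has expectation at most $0$, by independence, so $\PP(Y\in A)\le R/(1+R)=g(t)$.

Let $y\in A$ be sorted. If $y$ is plain, put $\Theta_y(v)=1-v$ on $[0,1]$. Otherwise let $\Theta_y$ be the function (\ref{theta}) on $[0,1/a]$. In both cases $\Theta_y$ is zero outside this interval, and $-1\le\Theta_y'\le0$ inside it. So $\Theta_y(v)\ge\max\{1-v,0\}$ for $v\ge0$.

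Raising a coordinate $y_j$, $j\ge2$, to a value at most $b$ preserves plainness. Moreover, (\ref{theta}) decreases as $a$ increases. Hence
\begin{equation}\label{mono}
\text{for fixed $b$, the function $\Theta_y$ is nonincreasing in $y_2,\dots,y_k$.}
\end{equation}
For $j\ge2$ and $z\in[-1,\infty)^{k-1}$, define
$$\Psi_j(y)=\frac1b\int_0^\infty\Theta_y(v)\prod_{h\ne1,j}\Bigl(1-\frac{vy_h}b\Bigr)dv,\qquad \psi^+(z)=R\int_{-1}^0\Lambda_z .$$
The first integrand is nonnegative. We have
\begin{equation}\label{comp}
\Psi_j(y)\le\psi^+(y^j),\qquad \int|\Theta_y'|\Lambda\le Q=b\,\psi^+(y^1).
\end{equation}
Indeed, $\Psi_j(y)\le\Psi_2(y)$ and $\psi^+(y^j)\ge\psi^+(y^2)=(Q+dM)/b$. If $y$ is plain, both claims follow from $\int_0^1\Lambda\le Q$. Otherwise they follow from (\ref{I}) and (\ref{II}), since $|\theta'(v)|\le(1-\eta)e^{-dv}$.

If $(z,0)\notin A$, set $\psi(z)=\psi^+(z)$. If $(z,0)\in A$, set $\psi(z)=\Psi_j(z,0)$, where $j$ is the position of the appended zero after sorting. By (\ref{comp}), $\psi\le\psi^+$.

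Let $y\notin A$. Then $\psi(y^j)=\psi^+(y^j)$ whenever $y_j\ge0$. Therefore
$$\sum_jy_j\psi(y^j)\ge\sum_jy_j\psi^+(y^j)=-R\int_{-1}^0\Lambda_y'=R\Bigl(\prod_j(1+y_j)-1\Bigr)\ge-R.$$

Let $y\in A$ and $j\ge2$. If $y_j\le0$, then $(y^j,0)\in A$, and $\psi(y^j)\le\Psi_j(y)$ by (\ref{mono}). If $y_j>0$, then $\psi(y^j)\ge\Psi_j(y)$. This follows from (\ref{mono}) when $(y^j,0)\in A$, and from (\ref{comp}) otherwise. Integrating by parts, we obtain
$$\sum_{j\ge2}y_j\psi(y^j)\ge\sum_{j\ge2}y_j\Psi_j(y)=-\int\Theta_y\Lambda'=1-\int|\Theta_y'|\Lambda .$$
It remains to see that $b\,\psi(y^1)\ge\int|\Theta_y'|\Lambda$. If $(y^1,0)\notin A$, this is (\ref{comp}). Otherwise $a>0$, and the bound $\Theta_{(y^1,0)}(v)\ge\max\{1-v,0\}$ gives $b\,\psi(y^1)\ge\int_0^{1/a}\Lambda$, which is enough.
\end{proof}

\subsection{A binomial estimate}

The last lemma will show that an exceptional vertex of large degree never pays for itself. Given $i$, let $\pi_m=\PP(\Bin(k-1,p_i)=m)$. We enlarge $k_0$ when necessary.

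\begin{lemma}\label{pi}
Let $k$ and $t$ be as in Theorem \ref{tail}, let $2\le i\le k-1$, and suppose that $g_i(t)\ge g_1(t)$. Then $i\ge3$ and, for $0\le m\le i-2$,
$$\pi_m+\dots+\pi_{i-2}<2\bigl(i-1-\max\{m,1\}\bigr)\pi_{i-1}.$$
\end{lemma}

\begin{proof}
Put $j=i-1$. If $t<k$, then $k$ is large, and $j\ge2$ because $g_2\to1-2/e$ while $g_1>1-e^{-1/2}$. Moreover $\pi_0<\dots<\pi_j$, which gives the claim.

Let $t\ge k$ and $s=k/t$. Let $\Xi=\pi_j/\PP(\Bin(k-1,j/k)=j)$. Then
$$\Xi=s^j\Bigl(\frac{k-sj}{k-j}\Bigr)^{k-1-j}\le(se^{1-s})^j\le e^{-j(1-s)^2/2}.$$
Comparing binomial probabilities term by term, we get
$$0.393s<1-e^{-s/2}\le g_1\le g_i\le s\,\Xi\,\PP(\Bin(k,j/k)>j).$$
As $\PP(\mathrm{Poisson}(j)>j)<0.385$ for $j\le5$, Fact \ref{bin}(ii) gives $j\ge6$ and $\Xi>0.786$. It follows that $j(1-s)<\sqrt{j/2}$.

Since $\PP(\Bin(k-1,j/k)=j)=\PP(\Bin(k,j/k)=j)$, Fact \ref{bin}(iii) gives $\pi_j>0.786\sqrt{k/(8j(k-j))}$. Hence $2(j-1)\pi_j>1$, which settles the case $m=0$.

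For $m\ge1$ it suffices to show that $\pi_h<2\pi_j$ at the mode $h=\lfloor sj\rfloor$. We may assume that $h<j$. We have $h>j-\sqrt{j/2}-1>0.544j$, so Fact \ref{bin}(iii) gives $\pi_h/\pi_j<0.786^{-1}\sqrt{4j/(\pi h)}<1.95$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{tail}}

\subsection{Proof of Theorem \ref{tail}}

For $\delta\ge1/4$ the inequality follows from Fact \ref{VT} with Lemma \ref{gaffke}, or from Lemma \ref{loo}. It holds there even if the $X_j$ are not identically distributed.

Let $h(t)$ be the supremum of $\PP(F(X)\ge t)$ in the identically distributed case. For $t<t'$, replace each $X_j$ independently by $(t'/t)X_j$ with probability $t/t'$, and by $0$ otherwise. This shows that
\begin{equation}\label{zero}
t^kh(t)\le t'^kh(t').
\end{equation}
At $\delta=1/4$ we have $g=g_k$ for large $k$, by (\ref{34}) and $e^{-1/4}>3/4$. Since $t^kg_k(t)=(k-1)^k$, it follows that $h=g=g_k$ for all $\delta\le1/4$.

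Now let $g(t)>g_k(t)$, so that $\delta>1/4$, and let $\mu$ be an extremal law on $[0,2t]$. Its mean is $1$, as otherwise we could add mass at $2t$. So $\mu$ is a mixture of mean-one laws with at most two atoms (see \cite{vt}). Let $\mathcal M$ be the support of the mixing measure, in the weak topology. Every product of $k$ members of $\mathcal M$ gives the event $\{F\ge t\}$ probability at most $g(t)$, and almost every such product gives equality. The event is closed, so its probability is upper semicontinuous. Hence every such product gives equality.

Consider $k$ copies of a member of $\mathcal M$. It has two atoms $x<1<x'$, since $F(1,\dots,1)<t$. Let $i$ be the least number of coordinates $x'$ for which $F\ge t$. Then $x'-x\ge(t-(k-1)x)/(tp_i)$, so the mass of $x'$ is
$$\frac{1-x}{x'-x}\le p_i\,\frac{t(1-x)}{t-(k-1)x}\le p_i .$$
Equality holds only for $\mu_i$. Thus $\mathcal M$ consists of laws $\mu_i$ with $g_i(t)=g(t)$.

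Suppose that $\mu_i,\mu_{i'}\in\mathcal M$ with $i'<i$. Take $X_1\sim\mu_{i'}$ and all other variables from $\mu_i$. Put $\omega=p_i/p_{i'}>1$. Let $m\le i-1$ be the least number of nonzero values among $X_2,\dots,X_k$ that gives $F\ge t$ when $X_1\ne0$. Then $\omega\ge2(i-\max\{m,1\})-1$. By Lemma \ref{pi} (or by $\omega>1$ if $m=i-1$),
$$\PP(F(X)\ge t)-g_i(t)=p_{i'}(\pi_m+\dots+\pi_{i-1})-p_i\pi_{i-1}<0,$$
a contradiction. So $\mu$ is a single $\mu_i$. \qed

\subsection{Proof of Theorem \ref{main}}

Suppose that the theorem fails for some $k$ and $C$. Then there is a sequence of extremal $k$-graphs $H$, none isomorphic to an $H_i$, with $\ell\to\infty$ and $n/\ell\to t\in[k-1,C]$. Here $t\ge k$ if $k<k_0$. We pass to subsequences freely, and we use that $|H|\ge\max_i|H_i|$.

\begin{claim}\label{stab}
There is a partition $V(H)=S\cup T$ for which one of the following holds.
\begin{enumerate}
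\item[(a)] $t>k-1$ and, for some $i\le k-1$ with $g_i(t)=g(t)$, we have $|S|=(p_i+o(1))n$, and $H$ differs in $o(n^k)$ edges from $\{e:|e\cap S|\ge i\}$.
\item[(b)] $t<2(k-1)$, $|S|=(k-1+o(1))\ell$, and $H$ differs in $o(n^k)$ edges from $\binom Sk\cup\binom Tk$.
\end{enumerate}
\end{claim}

\begin{proof}
If $t=k-1$, then (b) holds with $T=\emptyset$. So let $t>k-1$.

\smallskip\noindent{\bf Weights.} Take a small $\gamma>0$ and $\eps\le\gamma^3$. By the weak regularity lemma \cite{chung}, all but $\eps n$ vertices can be split into boundedly many clusters of equal size $L\le\eps n$, so that all but an $\eps$-fraction of the $k$-tuples of clusters are $\eps$-regular. This means that subsets of size at least $\eps L$ span a density within $\eps$ of that of the tuple. The regular tuples of density at least $\gamma$ are the edges of the \emph{reduced} $k$-graph. They contain all but $O(\gamma n^k)$ edges of $H$.

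Fix a connected component of the reduced $k$-graph. A \emph{step} is one of its edges together with a chosen pair of clusters in that edge. It puts load $1/2$ on these two clusters and load $1$ on the other $k-2$. Let $\nu$ be the largest total weight of steps that puts load at most $L$ on each cluster. We claim that $\nu\le(1+3\gamma)\ell$.

To see this, repeat each step of weight $z$ exactly $\lfloor(1-2\gamma)z\rfloor$ times, with links alternating between its two chosen clusters. Join these runs by boundedly many further steps, using connectivity. We get a pattern for a linear path with $(1-2\gamma)\nu-O(1)$ edges, which uses each cluster at most $(1-\gamma)L$ times. Embed it edge by edge. Keep the current link in at least a $\gamma/3$-fraction of the possible next edges on unused vertices. This link then has at least $\gamma^2L/3$ unused neighbours in the cluster of the next link. By regularity, fewer than $\eps L$ of them lie in less than a $\gamma/2$-fraction of the possible edges of the following step. So the embedding can continue, and the bound on $\nu$ follows.

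By linear programming duality, the vertices of the component have weights $w\in[0,2]$, constant on clusters and summing to $\nu$, such that $F(w|_e)\ge1$ for each reduced edge $e$. Clusters of positive weight are fully loaded, so they contain at most $(k-1)\nu$ vertices. Now let $\gamma\to0$ slowly.

\smallskip\noindent{\bf Components.} Let $\tau_1\ell\ge\tau_2\ell\ge\cdots$ be the numbers of vertices in the components, and put $f=t^kg(t)$. Define $\bar f(\tau)=\tau^k$ on $[0,k-1]$, and extend it linearly to $[k-1,t]$ with $\bar f(t)=f$. The $j$th component spans at most $\bar f(\tau_j)\ell^k/k!$ edges, up to an error $o(\ell^k)$ that occurs only if $\tau_j>k-1$.

Indeed, add or delete vertices of weight zero in such a component. The number of ordered $k$-tuples with $F\ge1$ is a convex function of the number of vertices. At $(k-1+o(1))\ell$ vertices it is at most $((k-1)^k+o(1))\ell^k$. At $t\ell$ vertices it is at most $(f+o(1))\ell^k$, by Theorem \ref{tail} and (\ref{zero}).

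The $H_i$ show that $\sum_j\bar f(\tau_j)\ge f-o(1)$ and, if $t<2(k-1)$, that $\sum_j\bar f(\tau_j)\ge f^*-o(1)$, where $f^*=(k-1)^k+(t-k+1)^k$.

If $t\ge2(k-1)$, then $f\ge t^k-(t-\frac12)^k\ge\frac k2(t-\frac12)^{k-1}>(k-1)^{k-1}t$. So $\bar f(\tau)/\tau$ is strictly increasing, and $\tau_1\to t$.

Let $t<2(k-1)$. If $\tau_1\le k-1$, the sum is at most $f^*+o(1)$ by convexity. If $\tau_1\ge k-1$, it is at most $\bar f(\tau_1)+(t-\tau_1)^k+o(1)$, a strictly convex function of $\tau_1$. So either $\tau_1\to t$ and $f\ge f^*$, or $\tau_1\to k-1$, $\tau_2\to t-k+1$ and both components are almost complete. The latter is (b).

In the remaining cases $\tau_1\to t$ and $g(t)>g_k(t)$. For a uniformly random vertex $v$ of the first component, any weak limit of the law of $tw(v)$ is extremal in Theorem \ref{tail}. Hence it is some $\mu_i$. Let $S$ be the set of vertices with $tw(v)$ close to $1/p_i$. All but $o(n^k)$ edges have at least $i$ vertices in $S$, and (a) follows by counting.
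\end{proof}

In case (b) put $i=k$. In case (a), $i\ne2$ by Lemma \ref{pi}. Let $N=\binom n{k-1}$ and fix a sufficiently small $\eps>0$. By averaging, there are $S_0\subseteq S$ and $T_0\subseteq T$ that together miss $o(n)$ vertices, and whose vertices each lie in $o(N)$ sets of the symmetric difference from Claim \ref{stab}.

Let $d_m(v)$ count the edges formed by $v$, by $m$ other vertices of $S_0$ and by $k-1-m$ other vertices of $T_0$. In case (a), the \emph{level} of $v$ is the least $m$ with $d_m(v)\ge\eps N$, or $\infty$ if there is none, and $S_1$ is the set of vertices of level at most $i-1$. In case (b), let $S_1=\{v:d_{k-1}(v)\ge\eps N\}$. In both cases $S_0\subseteq S_1$ and $S_1\cap T_0=\emptyset$.

A \emph{piece} is a linear path in $H$ with at most six edges, together with two \emph{ends}: non-link vertices of its first and last edge. The ends must lie in $S_0$ if $i\ge3$, and in $T_0$ if $i=1$. For a path with $q$ edges and $s$ vertices in $S_1$, define its \emph{profit}, and define the number $\Delta=o(n)$, by
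$$\begin{array}{lll}
\text{profit}=(i-1)q+1-s,&\quad\Delta=(i-1)\ell-|S_1|&\quad\text{if } i\ge3,\\[2pt]
\text{profit}=q-2s,&\quad\Delta=\ell-1-2|S_1|&\quad\text{if } i=1.
\end{array}$$
Profits add when two paths are glued at an end.

\begin{claim}\label{pieces}
Any $o(n)$ disjoint pieces that cover $S_1\setminus S_0$ have total profit at most $\Delta$. This remains true if one piece has only one end.
\end{claim}

\begin{proof}
Call an edge \emph{standard} if it has $i$ vertices in $S_0$ and $k-i$ in $T_0$. Any two ends can be joined by two standard edges with a link in $S_0$, avoiding $o(n)$ given vertices. This connection has profit $0$. So the pieces can be joined into one path with $o(n)$ edges.

We try to extend this path to length $\ell$ by standard edges. All new links are to lie in $S_0$ if $i\ge3$, and alternately in $S_0$ and $T_0$ if $i=1$. If the total profit exceeds $\Delta$, enough unused vertices of $S_0$ are available. In case (a), $T_0$ has $(t-k+1-o(1))\ell$ vertices to spare, and in case (b) it is not needed.

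Fill the new positions by random injections into the unused parts of $S_0$ and $T_0$. Each new edge of the pattern is a non-edge of $H$ with probability $o(1)$. Each given vertex lands in such a non-edge with probability $o(1)$. By Fact \ref{LLL}, some outcome is a copy of $P^k_\ell$ in $H$, a contradiction.
\end{proof}

Below, pieces are grown from $o(n)$ disjoint cores by attaching edges at vertices $v$ with $d_m(v)\ge\eps N$. They can therefore be chosen disjoint greedily. Every vertex of $S_1\setminus S_0$ will lie in a piece of nonnegative profit, so $\Delta\ge0$.

\bigskip\noindent{\bf Case (a).} Let $U$ be the set of vertices of level at most $i-2$, and let $D$ be the set of those of level above $i$. Both sets avoid $S_0\cup T_0$. Call an edge \emph{extra} if it has fewer than $i$ vertices in $S_1$. The definition of levels gives three counts.
\begin{itemize}
\item A vertex outside $U$ lies in at most $k\eps N$ extra edges.
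\item A vertex of $U$ of level $m$ lies in at most $(\pi_m+\dots+\pi_{i-2}+k\eps)N$ extra edges.
\item A vertex of $D$ lies in at least $(\pi_i-2\eps)N$ non-edges whose other vertices are $i$ vertices of $S_0$ and $k-1-i$ of $T_0$. These non-edges are distinct for distinct vertices of $D$.
\end{itemize}
So each vertex of $D$ causes a net loss of at least $\pi_iN/2$ edges, relative to $\{e:|e\cap S_1|\ge i\}$.

\smallskip\noindent{\bf Subcase $i\ge3$.} Let $v\in S_1\setminus S_0$ have level $m$. Two edges counted by $d_m(v)$ and linked at $v$ form a piece if $m\ge1$. If $m=0$, add a standard edge on each side. The profit is $2(i-1-\max\{m,1\})$.

Now let $e$ be an extra edge that avoids $U\cup D$. Choose two of its vertices, in $S_1$ as far as possible. At each of them attach an edge with as many vertices of $S_0$ as its level. This piece has profit $i-\max\{|e\cap S_1|,2\}\ge1$.

By Claim \ref{pieces}, the profits of the vertices of $U$ sum to at most $\Delta$, and at most $\Delta$ extra edges avoiding $U\cup D$ are pairwise disjoint. So there are at most $k^2\eps\Delta N$ such edges. By Lemma \ref{pi}, at most $((1-\kappa)\pi_{i-1}+k\eps)\Delta N$ extra edges meet $U$, where $\kappa>0$ does not depend on $\eps$. Finally, there are $|H_i|-(\pi_{i-1}+o(1))\Delta N$ sets with at least $i$ vertices in $S_1$. Hence
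$$|H|\le|H_i|-\tfrac12\kappa\pi_{i-1}\Delta N-\tfrac12\pi_i|D|N .$$
Thus $\Delta=0$ and $D=U=\emptyset$, and there are no extra edges. So $H\cong H_i$, a contradiction.

\smallskip\noindent{\bf Subcase $i=1$.} Here $U=\emptyset$. Each $v\in S_1\setminus S_0$ is the link of a two-edge piece of profit $0$. An extra edge avoiding $D$ gives a piece of profit $1$: attach at two of its vertices a pair of edges linked in $S_0$. In the same way, two such edges meeting in exactly one vertex give profit $2$.

Write $|S_1|=s-r$, where $s=\lfloor(\ell-1)/2\rfloor$. Then $r\ge0$ and $\Delta\le2r+1$. As above,
$$|H|\le\binom nk-\binom{n-s}k-(\pi_0+o(1))rN+k^2\eps(2r+1)N-\tfrac12\pi_1|D|N .$$
So $r=0$ and $D=\emptyset$. If $\ell$ is odd, then $\Delta=0$ and there are no extra edges. If $\ell$ is even, then $\Delta=1$, so any two extra edges share at least two vertices. By the Erd\H os--Ko--Rado theorem \cite{ekr} there are at most $\binom{n-s-2}{k-2}$ of them, with equality only if they all contain a fixed pair. Either way $H\cong H_1$, a contradiction.

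\bigskip\noindent{\bf Case (b).} Each $v\in S_1\setminus S_0$ is again the link of a two-edge piece of profit $0$. So $|S_1|\le(k-1)\ell$.

\smallskip\noindent{\bf Subcase $t>k-1$.} No linear path with at most three edges joins $S_0$ to $T_0$. Otherwise, as in Claim \ref{pieces}, it extends inside $S_0$ and inside $T_0$ to a path with $(1-o(1))n/(k-1)>\ell$ edges.

Let $T_1=\{v:d_0(v)\ge\eps N\}$. It follows that $S_1\cap T_1=\emptyset$, that no edge meets both sets, and that every other vertex has degree at most $3\eps N<\binom{|T_1|}{k-1}$. So $|H|\le\binom{|S_1|}k+\binom{n-|S_1|}k$, strictly unless $S_1\cup T_1=V(H)$. Since $n/2<|S_1|\le(k-1)\ell$, this forces $H\cong H_k$, a contradiction.

\smallskip\noindent{\bf Subcase $t=k-1$.} Now $|V(H)\setminus S_1|=o(n)$. Call an edge \emph{crossing} if it meets both $S_1$ and its complement. Every vertex lies in at most $2\eps N$ crossing edges.

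Two kinds of cores extend to pieces of positive profit, by attaching edges at two of their vertices in $S_1$. The first is a crossing edge with at least two vertices in $S_1$. The second is a pair of crossing edges, each with one vertex in $S_1$, which meet in a single vertex lying outside $S_1$.

A maximal family of disjoint cores has at most $\Delta$ members, and so it meets at most $4k\eps\Delta N$ crossing edges. Among the other crossing edges, any two through a given vertex outside $S_1$ share a second vertex. Hence these edges number at most $o(n)\cdot kn^{k-2}=o(N)$.

On the other hand, $\binom{|S_1|}k+\binom{n-|S_1|}k=|H_k|-(1+o(1))\Delta N$. Therefore $\Delta=0$. Any crossing edge, followed by an edge into $S_0$, would now be a one-ended piece of positive profit. So there are no crossing edges, and $H\cong H_k$. This final contradiction proves Theorem \ref{main}. \qed

\section{Open problems and remarks}

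Theorem \ref{main} does not cover the window $(k-1)\ell<n<k\ell$ when $k<k_0$. The constant $k_0$ comes from limit arguments, and we have not computed it. The main obstacle to removing it is Lemma \ref{Z}, whose proof needs $R$ to be close to $R_\infty$.

\begin{conj}
Theorems \ref{main} and \ref{tail} hold with $k_0=3$.
\end{conj}

\begin{remark}\rm
The threshold $\ell_0$ depends on the regularity lemma, so our method says nothing about short paths. For $k=\ell=3$, however, the theorem of \cite{jpr} states precisely that $ex_3(n;P^3_3)=\max_i|H_i|$ for all $n\ge7$. It would be interesting to know whether this formula holds for all $k\ge3$, $\ell\ge3$ and $n>(k-1)\ell$.
\end{remark}

\end{document}
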